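\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\def\R{{\mathbb R}}
\def\I{\hat I}
\def\g{{\mathfrak g}}
\def\cyc{\sum_{\rm cyc}}

\begin{document}
\begin{titlepage}
\hbox to \hsize{\hfil December, 2026}
\vfill
\begin{center}
{\Large\bf Uniqueness and existence of boundary contributions to the
Poisson bracket}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm
\begin{abstract}
We classify the local boundary terms which make a field theory Poisson
bracket satisfy the Jacobi identity without boundary conditions. The
bracket is required to depend on the functionals only, and not on the
densities representing them. For every Hamiltonian operator, in any
dimension, such a bracket equals Bering's bracket plus a surface term
bilinear in the Euler--Lagrange derivatives. This surface term removes
the non-invariance under field redefinitions found by Soloviev
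(hep-th/9901112). A bracket exists if and only if an explicit boundary
3-cocycle is exact. For a nondegenerate operator on an interval this
condition reduces to exactness of the Cartan cocycle of a
finite-dimensional Lie algebra, the kernel of the operator. All
Lie--Poisson and all homogeneous operators admit a bracket. The
semisimple affine, Virasoro and $W_N$ structures with nonzero central
term admit none on a fixed interval. For the Virasoro, or second KdV,
structure we construct an exact bracket by letting the ends move.
\end{abstract}
\vfill
\end{titlepage}

\section{Introduction}
On a domain with a boundary the usual field theory Poisson bracket
violates the Jacobi identity by a surface integral. Soloviev
\cite{Sol93} and Bering \cite{Ber98} gave two different boundary
corrections which restore the identity for canonical fields. In
\cite{Sol99} Soloviev compared them. He extended Bering's formula to
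general local operators, and proved the Jacobi identity for constant
coefficients and for ultralocal Poisson structures. He also showed that
the extended formula, unlike his own, is not invariant under
differential substitutions. Here we ask which boundary corrections are
possible at all, and for which operators they exist.

Let us recall what else is known. Regge and Teitelboim \cite{RT} admit
only functionals whose variations have no surface terms. The first
bracket for more general functionals is due to Lewis, Marsden,
Montgomery and Ratiu \cite{LMMR}, and it needed a condition on the
boundary. After \cite{Sol99}, Bering \cite{Ber99} found for a constant
matrix $I_{AB}$ a family of solutions of the Jacobi identity,
\begin{equation}
\{f,g\}=\sum_{J,K}c_{JK}D_{J+K}\left(E^J_A(f)I_{AB}E^K_B(g)\right),
\qquad c_{JK}=\frac{(s)_J(s)_K}{(s)_{J+K}}. \label{family}
\end{equation}
Here $E^J_A$ are the higher Eulerian operators \cite{Olver} and $(s)_J$
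is the Pochhammer symbol. The limits $s\to\infty$ and $s\to0$ give the
brackets of \cite{Sol93} and \cite{Ber98}. These two are still treated
as alternatives, with non-invariance as the objection to the second
\cite{Sol26}. For field-dependent operators, Soloviev \cite{Sol95}
found that his formula fails for the second Hamiltonian structure of
the KdV equation. This leaves open whether other boundary terms could
succeed. A different approach \cite{BFLS,Dickey} keeps the violation of
the Jacobi identity and treats it as a higher bracket.

We now fix the notation. Let $\Omega\subset\R^n$ be a compact region
with smooth boundary $\Sigma$. We write $\int$ and $\oint$ for the
integrals over $\Omega$ and $\Sigma$. The fields $\phi_A$ are smooth on
$\Omega$, take values in an open set $U\subset\R^N$, and obey no
boundary conditions. A differential function is a smooth function of
$x$ and of finitely many derivatives $\phi_A^{(J)}=D_J\phi_A$. A local
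functional is the integral $F=\int f$ of a differential function. By
the divergence theorem, surface integrals of differential functions are
also local functionals. Repeated indices and multi-indices are summed.

The Euler--Lagrange derivatives of the functionals $F,G,H$ are denoted
by
\[
\alpha=E^0(f),\qquad\beta=E^0(g),\qquad\gamma=E^0(h).
\]
The variation along $\delta\phi=v$ is $\delta_v$, so that
$\delta_vF=\delta F(v)=\int f'_A(v_A)$ with all surface terms kept. In
an expression such as $(\delta_v\I)\beta$ only the coefficients of the
object in parentheses are varied. A function is called flat on a part
of $\Sigma$ if it vanishes there with all its derivatives.

Throughout, $\I_{AB}=I^K_{AB}D_K$ is a Hamiltonian operator. This means
that its coefficients are differential functions, that $\I^*=-\I$ for
the usual formal adjoint, and that
\[
\{F,G\}_{\rm old}=P_0(\alpha,\beta)\equiv
\frac12\int\left(\alpha\cdot\I\beta-\beta\cdot\I\alpha\right)
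\]
satisfies the Jacobi identity up to surface terms.

Sections 2 and 3 give the general form of a bracket and the condition
for its existence. Section 4 treats invariance. In Sections 5 and 6 we
decide the condition for large classes of operators, and Section 7
returns to the second KdV structure. The longer proofs are in the
Appendices.

\section{Brackets of functionals and brackets of densities}
After integration over $\Omega$, the formulae of
\cite{Sol93,Ber98,Sol99,Ber99,Sol95} all take the form
\begin{equation}
\{F,G\}=\{F,G\}_{\rm old}+\oint B^{JK}_{AB}\left(
\frac{\partial f}{\partial\phi_A^{(J)}},
\frac{\partial g}{\partial\phi_B^{(K)}}\right). \label{ansatz}
\end{equation}
Each $B^{JK}_{AB}$ is a bilinear operator of finite order in the total
derivatives, with differential functions as coefficients. We allow
arbitrary operators of this kind, and their orders may grow with $J$
and $K$. For given $f$ and $g$ the sum is finite.

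We call (\ref{ansatz}) \emph{admissible} if it is antisymmetric and
depends only on the functionals $F$ and $G$. An admissible bracket
which satisfies the Jacobi identity will be called a \emph{boundary
Poisson bracket} for $\I$.

Independence of the density is a real restriction. Take
$\Omega=[0,1]$, two fields with $I_{12}=-I_{21}=1$, and
\[
f=D\bigl(x(1-x)\phi_1\bigr),\qquad g=D\phi_2 .
\]
The functional $F$ is identically zero. The only nonzero Eulerian
derivatives are $E^1_1(f)=x(1-x)$ and $E^1_2(g)=1$, so (\ref{family})
gives
\[
\int\{f,g\}=c_{11}\int_0^1D^2\bigl(x(1-x)\bigr)\,dx=-\frac{2s}{s+1}.
\]
Thus for $s\ne0$, including $s=\infty$, formula (\ref{family}) is a Lie
bracket of densities which does not descend to functionals. Bering
raised a question of this kind about the bracket of \cite{Sol93} in
Section 1.2 of \cite{Ber98}.

A difficulty remains even if explicit dependence on $x$ is forbidden.
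For $f=D(\phi_1^2/2)$ the bracket has the same nonzero value at
$\phi_1=x(1-x)$, although the full variation of $F$ vanishes there.

\section{The general form of the bracket}
By a \emph{$k$-form} we mean an alternating $k$-linear expression
$Q(\alpha_1,\dots,\alpha_k)$ given by the integral over $\Omega$ of a
multilinear differential operator of finite order. Its coefficients are
differential functions and its arguments are $\R^N$-valued functions.
It is a \emph{boundary form} if it can be written as such an integral
over $\Sigma$, normal derivatives being allowed.

\begin{theorem}\label{unique}
Every boundary Poisson bracket for $\I$ has the form
\begin{equation}
\{F,G\}_P=\delta F(\I\beta)-\delta G(\I\alpha)-P(\alpha,\beta),
\qquad P=P_0+b, \label{main}
\end{equation}
with a uniquely determined boundary 2-form $b$.
\end{theorem}

The proof is in Appendix C. It needs no nondegeneracy assumption on
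$\I$. For $b=0$, formula (\ref{main}) is the extension of Bering's
bracket given in \cite{Sol99}. That formula was obtained by discarding
all terms which contain no Euler--Lagrange derivative. Theorem
\ref{unique} shows that, for admissible brackets, this ``annihilation
principle'' follows from the Jacobi identity. In particular, any two
surface integrals must commute.

Every bracket (\ref{main}) is admissible, so it remains to find the
allowed $b$. Integration by parts defines a bilinear differential
operator $C$ and a surface integral $R$:
\begin{equation}
\int\alpha\cdot(\delta_v\I)\beta=\int C(\alpha,\beta)\cdot v
+R(\alpha,\beta;v), \label{CR}
\end{equation}
\[
C(\alpha,\beta)_A=(-D)_L\left[\alpha_B
\frac{\partial I^K_{BC}}{\partial\phi_A^{(L)}}D_K\beta_C\right].
\]
The term $R$ vanishes when $v$ is flat on $\Sigma$. Since $\I^*=-\I$,
the operator $C$ is antisymmetric, and the symmetric Green form
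\begin{equation}
\langle\alpha,\beta\rangle=
\int\left(\alpha\cdot\I\beta+\beta\cdot\I\alpha\right) \label{green}
\end{equation}
is a surface integral. The differential of a $k$-form is
\begin{align}
dQ(\alpha_0,\dots,\alpha_k)={}&\sum_i(-1)^i
(\delta_{\I\alpha_i}Q)(\dots,\widehat{\alpha_i},\dots)\nonumber\\
&-\sum_{i<j}(-1)^{i+j}Q\bigl(C(\alpha_i,\alpha_j),\dots,
\widehat{\alpha_i},\dots,\widehat{\alpha_j},\dots\bigr), \label{d}
\end{align}
where a wide hat marks an omitted argument. This is the usual
differential of Poisson cohomology, with no divergences discarded. It
maps boundary forms to boundary forms, and $d^2=0$ (Appendix A). We
denote the cohomology of boundary forms by $H^k_\Sigma$.

\begin{theorem}\label{exist}
The bracket (\ref{main}) satisfies
\begin{equation}
\cyc\{\{F,G\}_P,H\}_P=-dP(\alpha,\beta,\gamma). \label{jac}
\end{equation}
The closed form $\omega=dP_0$ is a boundary form, namely
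\begin{equation}
2\omega(\alpha,\beta,\gamma)=\langle C(\alpha,\beta),\gamma\rangle
-R(\gamma,\alpha;\I\beta)+R(\gamma,\beta;\I\alpha). \label{omega}
\end{equation}
Hence the boundary Poisson brackets for $\I$ correspond one-to-one to
the boundary 2-forms $b$ with
\begin{equation}
\omega+db=0. \label{cond}
\end{equation}
Such brackets exist if and only if $[\omega]=0$ in $H^3_\Sigma$.
\end{theorem}

Formulae (\ref{jac}) and (\ref{omega}) are derived in Appendix B. The
rest follows from Theorem \ref{unique}, because linear functionals give
arbitrary $\alpha,\beta,\gamma$.

Both cases settled in \cite{Sol99} are visible in (\ref{omega}). For
constant coefficients $C$ and $R$ vanish. For an ultralocal matrix
$I_{AB}(\phi)$ the Green form and $R$ vanish. In either case $b=0$ is a
solution.

Some solutions of (\ref{cond}) differ only by a relabelling of the
functionals. Let $\lambda$ be a boundary 1-form and put
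$\Phi(F)=F+\lambda(E^0(f))$. This map is invertible and preserves
Euler--Lagrange derivatives. From (\ref{d}) and relation (\ref{A1}) of
Appendix A,
\[
\{\Phi F,\Phi G\}_P=\{F,G\}_P+\lambda(E^0\{f,g\})-d\lambda(\alpha,\beta)
=\Phi\bigl(\{F,G\}_{P+d\lambda}\bigr).
\]
We call brackets related in this way equivalent. When $[\omega]=0$, the
equivalence classes form an affine space over $H^2_\Sigma$.

\section{Differential substitutions}
Let $\bar\phi=\xi(x,\phi,D_J\phi)$ be a differential substitution whose
inverse is of the same kind. We use the standard transformation rules
\cite{Sol99}
\[
\bar v=\xi'v,\qquad\alpha=\xi'^*\bar\alpha,\qquad
\hat{\bar I}=\xi'\I\xi'^*,
\]
where $\xi'$ is the Fr\'echet derivative. As observed in \cite{Sol99},
the first two terms of (\ref{main}) are exactly invariant, since
$\xi'\I\beta=\hat{\bar I}\bar\beta$.

To transform the third term, introduce the surface integral
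\[
K(\bar\alpha,v)=\int\left(\xi'^*\bar\alpha\cdot v
-\bar\alpha\cdot\xi'v\right).
\]
Then $\int\alpha\cdot\I\beta=\int\bar\alpha\cdot\hat{\bar I}\bar\beta
+K(\bar\alpha,\I\beta)$. Therefore
$P(\alpha,\beta)=\bar P_0(\bar\alpha,\bar\beta)+\bar
b(\bar\alpha,\bar\beta)$, where
\begin{equation}
\bar b(\bar\alpha,\bar\beta)=b(\xi'^*\bar\alpha,\xi'^*\bar\beta)
+\frac12K(\bar\alpha,\I\xi'^*\bar\beta)
-\frac12K(\bar\beta,\I\xi'^*\bar\alpha). \label{law}
\end{equation}
This is again a boundary form. So \emph{the bracket (\ref{main}) is
exactly invariant under differential substitutions when $b$ is
transformed by (\ref{law})}. The existence of a boundary Poisson
bracket is therefore independent of the choice of fields.

The law (\ref{law}) is inhomogeneous. What fails to be invariant in
\cite{Sol99} is only the choice $b=0$. The invariance of the trace
formula is proved there with a similar allowance: the transformed
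operator acquires boundary terms through a modified adjoint.

\section{Operators with a scaling symmetry}
Let $Z_A$ be differential functions and $\lambda(\alpha)=\int
Z\cdot\alpha$. By (\ref{d}),
\begin{equation}
d\lambda(\alpha,\beta)=\int\left(\beta\cdot Z'\I\alpha
-\alpha\cdot Z'\I\beta+Z\cdot C(\alpha,\beta)\right). \label{dl}
\end{equation}
Up to a surface integral this equals
$\int\alpha\cdot({\cal L}_Z\I)\beta$, where
\[
{\cal L}_Z\I=\delta_Z\I-Z'\I-\I Z'^* .
\]
Suppose that ${\cal L}_Z\I=c\I$ with a constant $c\ne0$. Then
$P=c^{-1}d\lambda$ differs from $P_0$ by a boundary form, and $dP=0$.
So \emph{(\ref{main}) with $P=c^{-1}d\lambda$ is a boundary Poisson
bracket}. Two choices of $Z$ cover many operators.

First take $Z=\phi$. If $\I$ is homogeneous of degree $j$ in the
fields, then $c=j-2$. With $j=1$ we obtain a bracket for every
Lie--Poisson operator, of any order and in any dimension.

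Next take $Z=x^iD_i\phi$. Let $\I$ have no explicit dependence on $x$,
and let each of its terms contain $m$ derivatives in total, counting
those in the coefficients. With ${\cal E}=x^iD_i$ we have
$Z'={\cal E}$ and $Z'^*=-{\cal E}-n$. For a term $aD_K$ of $\I$,
\[
\delta_Za={\cal E}(a)+(m-|K|)a,\qquad
[{\cal E},aD_K]=\bigl({\cal E}(a)-|K|a\bigr)D_K .
\]
Hence $c=m+n>0$. So every homogeneous operator of Dubrovin--Novikov
type \cite{DN} admits a boundary Poisson bracket, for every order and
dimension, whether or not it is degenerate.

\section{The kernel of the operator as an obstruction}
Fix a field configuration and a connected component $\Sigma_0$ of
$\Sigma$. Consider the solutions of $\I\alpha=0$ defined near
$\Sigma_0$. By relations (\ref{A2}) and (\ref{A4}) they form a Lie
algebra with bracket $C$. To insert them into boundary forms we cut
them off away from $\Sigma_0$.

On such arguments the terms $R$ in (\ref{omega}) vanish, and so do the
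variations of the coefficients of $b$. Equation (\ref{cond}) becomes
\begin{equation}
\frac12\langle C(\alpha,\beta),\gamma\rangle
+\cyc b\bigl(C(\alpha,\beta),\gamma\bigr)=0. \label{restr}
\end{equation}
The first term is a restriction of $\omega$, so it is totally
antisymmetric. Thus the Green form is an invariant symmetric form on
this Lie algebra, and $\langle C(\alpha,\beta),\gamma\rangle$ is its
Cartan cocycle. Equation (\ref{restr}) says that this cocycle must be
exact.

This gives a simple test. Suppose that there are solutions $e_0,e_\pm$,
possibly complex, with
\begin{equation}
C(e_0,e_\pm)=\pm2e_\pm,\qquad C(e_+,e_-)=e_0,\qquad
\langle e_0,e_0\rangle\ne0. \label{triple}
\end{equation}
On the arguments $(e_+,e_-,e_0)$ the cyclic sum in (\ref{restr}) is
\[
b(e_0,e_0)+2b(e_-,e_+)+2b(e_+,e_-)=0,
\]
while the first term is nonzero. So \emph{an operator satisfying
(\ref{triple}) admits no boundary Poisson bracket}.

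On an interval $\Omega=[x_-,x_+]$ the necessary condition is also
sufficient for nondegenerate operators. We call $\I$
\emph{nondegenerate} if there are integers $r_A,s_B\ge0$ such that
$\I_{AB}$ has order at most $r_A+s_B$, and the matrix $\Lambda_{AB}$ of
the coefficients of $D^{r_A+s_B}$ is everywhere invertible. Any
operator with an invertible leading coefficient has this property.
Define the bilinear differential expression $\Gamma$ by
\[
\alpha\cdot\I\beta+\beta\cdot\I\alpha=D\Gamma(\alpha,\beta).
\]
It is constant in $x$ when $\I\alpha=\I\beta=0$.

\begin{theorem}\label{interval}
Let $\I$ be a nondegenerate Hamiltonian operator on an interval, and
let $U$ be contractible. Fix any field configuration and let
$\g=\ker\I$, a Lie algebra of dimension $\sum_A(r_A+s_A)$ with bracket
$C$. A boundary Poisson bracket for $\I$ exists if and only if the
cocycle $\Gamma(C(\alpha,\beta),\gamma)$ is zero in $H^3(\g,\R)$. In
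that case the equivalence classes of brackets form an affine space over
$H^2(\g,\R)\oplus H^2(\g,\R)$.
\end{theorem}

The proof is in Appendix D. The theorem reduces the problem to
finite-dimensional linear algebra at a single configuration. For
canonical fields $\g=0$, and for the first KdV structure $\I=D$ we have
$\g=\R$. In both cases Bering's bracket is the only one, up to
equivalence. We turn to examples in which $\omega\ne0$.

\medskip\noindent{\it The second KdV structure.} Let
\begin{equation}
\I=\kappa D^3+2uD+u',\qquad\kappa\ne0, \label{vir}
\end{equation}
where primes on $u,\alpha,\beta,\gamma$ denote $x$-derivatives. Then
\[
C(\alpha,\beta)=\alpha\beta'-\alpha'\beta,\qquad
\Gamma(\alpha,\beta)=\kappa(\alpha\beta''-\alpha'\beta'+\alpha''\beta)
+2u\alpha\beta .
\]
At $u=0$ the functions $e_+=x^2$, $e_0=2x$, $e_-=-1$ satisfy
(\ref{triple}), since $\Gamma(e_0,e_0)=-4\kappa$. So no boundary
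Poisson bracket exists. Here $\omega$ is $\kappa/2$ times the
difference of the end values of the Wronskian of
$\alpha,\beta,\gamma$. The same Wronskian appeared in \cite{Sol95} as
the defect of one particular formula. We now see that no admissible
choice of boundary terms removes it.

The same triple works if we add fields $W$ which are primary, that is,
$\I_{Wu}=\Delta WD+W'$, and keep $\I_{uu}$ equal to (\ref{vir}). One
takes $u=W=0$ and arguments having only a $u$-component. Hence the
classical $W_N$ algebras, which have such generators \cite{DIZ}, admit
no boundary Poisson bracket either.

\medskip\noindent{\it Current algebras.} Let $\phi$ take values in a
Lie algebra with a nondegenerate invariant scalar product. For a
divergence-free vector field $k^i(x)$ on $\Omega\subset\R^n$ put
\[
\I\beta=k^iD_i\beta+[\beta,\phi].
\]
Then $C(\alpha,\beta)=[\alpha,\beta]$ and $R=0$. If $k_\perp$ is the
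outward normal component of $k$, we get\footnote{Lemma 2.1 of the
preprint \cite{Dickey} states that for matrix currents with $n=1$ the
density of $dP_0$ vanishes identically. On the arguments
$xa_1,a_2,a_3$, with constant $a_i$, this density is
$\frac12k\,[a_1,a_2]\cdot a_3$, so it vanishes only up to a
divergence.}
\[
\omega=\frac12\oint k_\perp\,[\alpha,\beta]\cdot\gamma .
\]
\emph{For a semisimple algebra a boundary Poisson bracket exists if and
only if the flux of $k$ through every component of $\Sigma$ is zero.}

Indeed, suppose that one flux is nonzero. The complexified algebra
contains an $sl_2$ triple with $e_0\cdot e_0\ne0$. Regarded as constant
functions at $\phi=0$, its elements satisfy (\ref{triple}).

Conversely, suppose that all fluxes vanish. Then
$k_\perp={\rm div}_\Sigma\,\eta$ for a vector field $\eta$ tangent to
$\Sigma$. Put
\[
b=-\frac12\oint\left(\alpha\cdot\partial_\eta\beta
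-\beta\cdot\partial_\eta\alpha\right).
\]
Then $db=\frac12\oint\partial_\eta([\alpha,\beta]\cdot\gamma)=-\omega$.
Thus for constant $k\ne0$ a bracket exists when $n\ge2$, although $b=0$
fails, and no bracket exists when $n=1$.

Without semisimplicity a bracket may exist also for $n=1$. Take the
algebra ${\mathfrak a}\ltimes{\mathfrak a}^*$ with its natural scalar
product, and write $\alpha=(\alpha_1,\alpha_2)$ with
$\alpha_1\in{\mathfrak a}$, $\alpha_2\in{\mathfrak a}^*$. The form
$q(\alpha,\beta)=\alpha_2(\beta_1)-\beta_2(\alpha_1)$ satisfies
$\cyc q([\alpha,\beta],\gamma)=[\alpha,\beta]\cdot\gamma$. So
$b=-\frac k2\,q\big|_{x_-}^{x_+}$ solves (\ref{cond}).

\medskip
Finite-dimensional Lie algebras are known to govern related questions.
Variational Poisson cohomology was computed in \cite{DSK} for operators
with field-independent coefficients and invertible leading term, and in
\cite{BDSK} for the affine and Virasoro structures. In \cite{CGM}
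current algebras on an interval, with boundary conditions given by
Lagrangian subalgebras, are related to the Cartan--Dirac structure on
the group. Theorem \ref{interval} concerns the existence of brackets
without boundary conditions, and it holds for arbitrary nonlinear
dependence of $\I$ on the fields.

\section{The second KdV structure with free ends}
The negative result for (\ref{vir}) refers to a fixed interval. As in
the free boundary problem of \cite{LMMR}, let us include the position
of the boundary among the dynamical variables. A functional
$F=\int_{x_-}^{x_+}f\,dx$ then depends on $u$ and on $x_\pm$. Let $G$
generate the motion
\[
\delta u=\I\beta,\qquad\delta x_\pm=-\beta(x_\pm).
\]
The resulting variation of $F$ is the integral of
\[
\nabla_gf=\delta_{\I\beta}f-D(\beta f).
\]

\begin{theorem}\label{free}
For the operator (\ref{vir}) the formula
\begin{equation}
\{f,g\}=\nabla_gf-\nabla_fg-p(\alpha,\beta), \label{freebr}
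\end{equation}
\[
p(\alpha,\beta)=u(\alpha\beta'-\alpha'\beta)
+\kappa(\alpha\beta'''-\alpha'''\beta)
+\frac\kappa2(\alpha'\beta''-\alpha''\beta'),
\]
differs from $\alpha\I\beta$ by a total derivative and satisfies the
Jacobi identity exactly, as an identity between densities.
\end{theorem}

The proof is at the end of Appendix B. The integral of (\ref{freebr})
depends only on the variations of $F$ and $G$ with respect to $u$ and
$x_\pm$. It is therefore a bracket of functionals on the enlarged phase
space. A precedent for this construction is Wagemann's description of
the Godbillon--Vey class of formal vector fields \cite{Wag}. It uses
their action on densities together with the Gelfand--Fuks cocycle
$\alpha'\beta''-\alpha''\beta'$.

\section{Conclusion}
For functionals on a fixed domain, the Jacobi identity determines all
boundary terms of the Poisson bracket except one boundary 2-form. This
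2-form makes Bering's construction invariant under field redefinitions.
It must solve equation (\ref{cond}), which has solutions for
Lie--Poisson and homogeneous operators and has none for several
standard centrally extended algebras.

The classification covers local brackets of the form (\ref{ansatz}),
defined for all local functionals. It does not cover brackets which
depend on the chosen densities, such as (\ref{family}) with $s\ne0$.
For degenerate operators, and for $n\ge2$, Theorem \ref{exist} is an
exact criterion, but we have not reduced it to a finite-dimensional
problem. It would also be useful to know which boundary variables
should replace the moving ends of Section 7 for a general operator.

\section*{Appendix A. Useful relations}
The relations collected here are standard \cite{Olver,Dorfman}. They
hold pointwise, so they can be used inside surface integrals. Write
$X_F=\delta_{\I\alpha}$, $X_G=\delta_{\I\beta}$ and
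$X_H=\delta_{\I\gamma}$.

Vary $\int\alpha\cdot\I\beta$ in the interior of $\Omega$. Use
(\ref{CR}) and the self-adjointness of the Fr\'echet derivative of an
Euler--Lagrange expression. This gives
\begin{equation}
E^0\{f,g\}=X_G\alpha-X_F\beta+C(\alpha,\beta), \label{A1}
\end{equation}
whatever surface terms the bracket contains.

For linear functionals with coefficients supported in the interior, the
Jacobi identity reads $\cyc\int\alpha\cdot(\delta_{\I\gamma}\I)\beta=0$.
Removing all derivatives from $\gamma$ we get
\begin{equation}
\I C(\alpha,\beta)=(\delta_{\I\beta}\I)\alpha
-(\delta_{\I\alpha}\I)\beta. \label{A2}
\end{equation}
Relations (\ref{A1}) and (\ref{A2}) give
$\I E^0\{f,g\}=X_G(\I\alpha)-X_F(\I\beta)$, that is,
\begin{equation}
X_{\{F,G\}}=[X_G,X_F]. \label{A3}
\end{equation}
Finally, apply $E^0$ to the Jacobi identity for three linear
functionals. By (\ref{A1}),
\begin{equation}
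\cyc\left[(\delta_{\I\gamma}C)(\alpha,\beta)
+C\bigl(C(\alpha,\beta),\gamma\bigr)\right]=0. \label{A4}
\end{equation}

By (\ref{A2}) and (\ref{A4}), the $N$-tuples of differential functions
form a Lie algebra under the bracket
$\delta_{\I\alpha}\beta-\delta_{\I\beta}\alpha-C(\alpha,\beta)$, and
$\alpha\mapsto\delta_{\I\alpha}$ is a representation of it on local
functionals. A $k$-form is a cochain of this algebra. In its
Chevalley--Eilenberg differential the variations of the arguments
cancel, and what remains is (\ref{d}). Hence $d^2=0$.

\section*{Appendix B. The Jacobi identity}
From (\ref{main}), (\ref{A1}) and (\ref{A3}),
\begin{align*}
\{\{F,G\},H\}={}&X_HX_GF-X_HX_FG-X_GX_FH+X_FX_GH\\
&-P(X_H\alpha,\beta)-P(\alpha,X_H\beta)
-P(X_G\alpha,\gamma)+P(X_F\beta,\gamma)\\
&-(\delta_{\I\gamma}P)(\alpha,\beta)-P\bigl(C(\alpha,\beta),\gamma\bigr).
\end{align*}
The cyclic sum of the first line is zero. So is that of the second
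line, by the antisymmetry of $P$. The cyclic sum of the third line is
$-dP$. This proves (\ref{jac}).

To compute $dP_0$, permute the arguments cyclically and use (\ref{A2}):
\[
\cyc(\delta_{\I\gamma}P_0)(\alpha,\beta)
=\frac12\cyc\int\gamma\cdot\left[(\delta_{\I\beta}\I)\alpha
-(\delta_{\I\alpha}\I)\beta\right]
=\frac12\cyc\int\gamma\cdot\I C(\alpha,\beta).
\]
Adding $\cyc P_0(C(\alpha,\beta),\gamma)$ we obtain
\[
2\omega=\cyc\int C(\alpha,\beta)\cdot\I\gamma .
\]
On the other hand, (\ref{green}), (\ref{A2}) and (\ref{CR}) give
\begin{align*}
\langle C(\alpha,\beta),\gamma\rangle
&=\int C(\alpha,\beta)\cdot\I\gamma
+\int\gamma\cdot(\delta_{\I\beta}\I)\alpha
-\int\gamma\cdot(\delta_{\I\alpha}\I)\beta\\
&=\cyc\int C(\alpha,\beta)\cdot\I\gamma
+R(\gamma,\alpha;\I\beta)-R(\gamma,\beta;\I\alpha).
\end{align*}
This proves (\ref{omega}).

Now we prove Theorem \ref{free}. With $C=\alpha\beta'-\alpha'\beta$ we
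have
\begin{equation}
p=uC+\frac\kappa2(\alpha\beta'''-\alpha'''\beta)+\frac\kappa2D^2C
=\frac12(\alpha\I\beta-\beta\I\alpha)+\frac\kappa2D^2C. \label{p}
\end{equation}
So (\ref{freebr}) equals $\alpha\I\beta$ up to a total derivative, and
(\ref{A1}) and (\ref{A3}) apply to it. The operators
$A_\alpha h=-D(\alpha h)$ obey
\[
[A_\beta,A_\alpha]=A_{C(\alpha,\beta)},\qquad
[X_G,A_\alpha]=A_{X_G\alpha}.
\]
Since $\nabla_f=X_F+A_\alpha$, it follows that
$[\nabla_g,\nabla_f]=\nabla_{\{f,g\}}$. The first calculation of this
Appendix can therefore be repeated for densities, with $\nabla$ in
place of $X$. It gives
\[
\cyc\{\{f,g\},h\}=-\cyc\left[(\delta_{\I\gamma}p)(\alpha,\beta)
+p\bigl(C(\alpha,\beta),\gamma\bigr)
-D\bigl(\gamma\,p(\alpha,\beta)\bigr)\right].
\]
Let $W_{ijk}$ be the determinant whose rows are the derivatives of
$(\alpha,\beta,\gamma)$ of orders $i,j,k$. The three cyclic sums on the
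right are
\begin{align*}
\cyc(\delta_{\I\gamma}p)(\alpha,\beta)&=\cyc C\,\I\gamma=\kappa W_{013},\\
\cyc p(C,\gamma)&=\frac\kappa2\cyc\left(C\gamma'''-\gamma D^3C\right)
=-\frac\kappa2W_{013},\\
\cyc D(\gamma p)&=\frac\kappa2DW_{012}=\frac\kappa2W_{013}.
\end{align*}
In the second line we used (\ref{p}), the Jacobi identity for $C$, and
$\cyc\gamma D^3C=2W_{013}$. The total coefficient of $W_{013}$ is
$\kappa-\kappa/2-\kappa/2=0$.

\section*{Appendix C. The uniqueness of the bracket}
We prove Theorem \ref{unique} at an arbitrary fixed configuration
$\phi_0$. The idea is to test the Jacobi identity on a functional which
has a critical point at $\phi_0$.

\medskip\noindent{\it Step 1. A normal form.}
Let $t$ be the signed distance to $\Sigma$, positive inside $\Omega$.
After integration by parts, the variation of a local functional at
$\phi_0$ is uniquely written as a finite sum
\[
\mu(v)=\int\alpha_\mu\cdot v+\sum_k\oint p^k_\mu\cdot\partial_t^kv .
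\]
We call such expressions covectors. The smooth functions $\alpha_\mu$
on $\Omega$ and $p^k_\mu$ on $\Sigma$ can be arbitrary. Indeed, the
linear functional $\mu(\phi)$ has the density
\begin{equation}
\alpha_\mu\cdot\phi-\sum_k{\rm div}\left(\chi\,
(p^k_\mu\cdot\partial_t^k\phi)\,{\rm grad}\,t\right), \label{dens}
\end{equation}
where $p^k_\mu$ is extended independently of $t$, and $\chi$ is a
cut-off function equal to 1 near $\Sigma$.

The value of (\ref{ansatz}) at $\phi_0$ does not change if $f$ is
replaced by the linear density
$(\partial f/\partial\phi_A^{(J)})|_{\phi_0}\,\phi_A^{(J)}$. The
integral of this density is the covector $\delta F$. By admissibility,
$\{F,G\}(\phi_0)=\pi(\delta F,\delta G)$ for an antisymmetric bilinear
form $\pi$ on covectors.

Compute $\pi(\mu,\nu)$ with the densities (\ref{dens}), and integrate
by parts along $\Sigma$ to remove the tangential derivatives from
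$\alpha_\mu$ and $p^k_\mu$. The result has the form
\begin{equation}
\pi(\mu,\nu)=\mu(\I\alpha_\nu)+y_\nu(\alpha_\mu)
+\sum_k\oint p^k_\mu\cdot w^k_\nu . \label{nf}
\end{equation}
Here $y_\nu(\alpha)=\sum_j\oint y^j_\nu\cdot\partial_t^j\alpha$ is a
finite sum. The smooth functions $y^j_\nu$ and $w^k_\nu$ on $\Sigma$
depend linearly and locally on $\nu$. We shall prove that all $w^k_\nu$
vanish.

By Borel's lemma there is a smooth function $w_\nu$ on $\R^n$ with
$\partial_t^kw_\nu=w^k_\nu$ on $\Sigma$ for all $k$. For any such
choice, (\ref{nf}) becomes
\begin{equation}
\pi(\mu,\nu)=\mu(Y_\nu)+T_\nu(\alpha_\mu),\qquad
Y_\nu=\I\alpha_\nu+w_\nu,\qquad T_\nu=y_\nu-\theta_\Omega w_\nu .
\label{nf2}
\end{equation}
The function $Y_\nu$ is smooth. The distribution $T_\nu$ is supported
in $\Omega$, whose characteristic function is $\theta_\Omega$.

\medskip\noindent{\it Step 2. A consequence of the Jacobi identity.}
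Let $L$ be any linear differential operator with smooth coefficients
which maps $\R^N$-valued functions to scalar ones. For a test function
$\psi$ on $\R^n$ put
\[
S(v_1,v_2)=\int\psi\,(Lv_1)(Lv_2),\qquad\hat S=L^*\psi L,\qquad
H=\frac12S(\phi-\phi_0,\phi-\phi_0).
\]
Let $F=\mu(\phi)$ and $G=\nu(\phi)$. Since $\delta H=0$ at $\phi_0$,
the Jacobi identity at $\phi_0$ reads
\begin{equation}
\{\{H,G\},F\}=\{\{H,F\},G\}. \label{sym}
\end{equation}
At $\phi_0+\varepsilon v$ the variation of $H$ is $\varepsilon
S(v,\cdot)$, and the interior part of the covector $S(v,\cdot)$ is
$\hat Sv$. Hence the variation of $\{H,G\}$ at $\phi_0$ is the covector
\[
\rho(v)=\pi\bigl(S(v,\cdot),\nu\bigr)=S(v,Y_\nu)+T_\nu(\hat Sv).
\]
Taking $v$ supported in the interior shows that
$\alpha_\rho=\hat S(Y_\nu-w_\nu)$. A second use of (\ref{nf2}) gives
\[
\{\{H,G\},F\}=\pi(\rho,\mu)=S(Y_\mu,Y_\nu)+T_\nu(\hat SY_\mu)
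+T_\mu(\hat SY_\nu)-T_\mu(\hat Sw_\nu).
\]
The sum of the first three terms is symmetric in $\mu$ and $\nu$. So
(\ref{sym}) says that $T_\mu(\hat Sw_\nu)=T_\nu(\hat Sw_\mu)$. As
$\psi$ is arbitrary,
\begin{equation}
(Lw_\nu)(LT_\mu)=(Lw_\mu)(LT_\nu) \label{key}
\end{equation}
for all $L,\mu,\nu$. Each side is a smooth function times a
distribution. The identity is local, so it also holds for operators $L$
defined only on an open set.

\medskip\noindent{\it Step 3. All $w_\nu$ are locally proportional.}
Suppose that some $w_\mu$ is not flat on $\Sigma$, and fix this $\mu$.
Then some derivative $\partial_t^kw_{\mu A}$ has no zeros on a small
open set $V$, where $V_0=V\cap\Sigma$ is nonempty and connected. On $V$
define
\[
L_0v=\partial_t^kv_A/\partial_t^kw_{\mu A}\qquad\mbox{(no summation)},
\]
so that $L_0w_\mu=1$. Then
$L_0T_\mu=-\theta_\Omega+\sum_{j\ge0}a_j\delta^{(j)}(t)$, a finite sum
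with smooth functions $a_j$ on $V_0$. Therefore the distribution
\[
\tau=\partial_tL_0T_\mu=-\delta(t)+\sum_{j\ge0}a_j\delta^{(j+1)}(t)
\]
does not vanish in any neighbourhood of a point of $V_0$.

Let $M$ be a scalar-valued operator on $V$ with $Mw_\mu=0$. We claim
that $Mw_\nu$ is flat on $V_0$ for every $\nu$. If it is not, we may
replace $M$ by some $\partial_t^jM$ and assume that $Mw_\nu\ne0$ near a
point of $V_0$. Equation (\ref{key}) with $L=M$ gives $MT_\mu=0$ near
that point. The operator $M_1=\partial_tL_0$ also annihilates $w_\mu$.
Writing (\ref{key}) for $M+M_1$, and subtracting the same equation for
$M$ and for $M_1$, we get
\[
(Mw_\nu)\,\tau+(M_1w_\nu)(MT_\mu)=0 .
\]
So $\tau=0$ near that point, a contradiction. The claim follows.

Apply the claim to $M=D_iL_0$. It shows that $L_0w_\nu$ equals a
constant $\ell(\nu)$, up to a function flat on $V_0$. Then apply it to
$Mv=v_B-w_{\mu B}L_0v$. We obtain
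\begin{equation}
w_\nu-\ell(\nu)w_\mu\quad\mbox{is flat on }V_0 . \label{prop}
\end{equation}
The form $\ell$ is linear, and $\ell(\mu)=1$.

\medskip\noindent{\it Step 4. A contradiction with antisymmetry.}
Consider the covectors $\sigma$ for which $\alpha_\sigma=0$ and all
$p^k_\sigma$ have compact support in $V_0$. By (\ref{nf}) and
(\ref{prop}),
\[
0=\pi(\sigma,\sigma)=\ell(\sigma)\,\sigma(w_\mu).
\]
This is a product of two linear forms in $\sigma$, and the second is
not identically zero. So $\ell(\sigma)=0$ for all such $\sigma$, and
$w_\sigma$ is flat on $V_0$.

Near any given point of $V_0$ we may therefore choose $w_\sigma=0$.
There (\ref{key}) reduces to $(Lw_\mu)(Ly_\sigma)=0$. The choice
$L=L_0$ gives $L_0y_\sigma=0$. The choice $Lv=v_B+(1-w_{\mu B})L_0v$,
for which $Lw_\mu=1$, then gives $y_{\sigma B}=0$. Outside $V_0$ all
$y^j_\sigma$ and $w^k_\sigma$ vanish by locality. Hence
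$\pi(\nu,\sigma)=0$ for every $\nu$, and by antisymmetry
\[
0=\pi(\sigma,\nu)=\sigma\bigl(\I\alpha_\nu+\ell(\nu)w_\mu\bigr).
\]
So $\I\alpha_\nu+\ell(\nu)w_\mu$ is flat on $V_0$ for every $\nu$.
Regard $\I$ as a map into the space of functions modulo those flat on
$V_0$. We have shown that its image is the line spanned by $w_\mu$.

This is impossible for a differential operator. Since the image is
nonzero, some coefficient matrix $I^K$ is not flat on $V_0$. Take one
with $|K|$ maximal. A commutator with a coordinate $x^i$ takes a map of
finite rank to a map of finite rank. The $|K|$-fold commutator of $\I$
corresponding to $K$ is multiplication by $K!\,I^K$, modulo flat
functions. But this multiplication has infinite rank, because the
products of a non-flat column of $I^K$ with $1,t,t^2,\dots$ are
linearly independent modulo flat functions. The contradiction proves
that all $w^k_\nu$ vanish.

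\medskip\noindent{\it Step 5. The form of the bracket.}
Equation (\ref{nf}) now gives
\[
\mu(\I\alpha_\nu)-\nu(\I\alpha_\mu)-\pi(\mu,\nu)
=-\nu(\I\alpha_\mu)-y_\nu(\alpha_\mu).
\]
The right side does not contain $p^k_\mu$. The left side is
antisymmetric, so it does not contain $p^k_\nu$ either. We may
therefore evaluate it from (\ref{ansatz}) with the densities
$\alpha_\mu\cdot\phi$ and $\alpha_\nu\cdot\phi$. The result is
$(P_0+b)(\alpha_\mu,\alpha_\nu)$, where
\[
b(\alpha,\beta)=-\oint B^{00}_{AB}(\alpha_A,\beta_B).
\]
This is a boundary 2-form, and it is determined by the bracket. Since
$\phi_0$ was arbitrary, Theorem \ref{unique} is proved.

\section*{Appendix D. Cohomology at an end of the interval}
We prove Theorem \ref{interval}. The change of generators below is of
the kind used to remove contractible pairs in local BRST cohomology
\cite{Brandt}.

Consider the linear forms in the variables $D^k\alpha_B$, with
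differential functions as coefficients. Assign to $D^k\alpha_B$ the
level $k-s_B$. For each $l\ge0$ the $N$ forms
$\sum_B\Lambda_{AB}D^{s_B+l}\alpha_B$ are a basis at level $l$. The
form $D^j(\I\alpha)_A$ equals the $A$-th of them with $l=r_A+j$, up to
terms of lower level. So a triangular change of basis gives a basis
consisting of all $D^j(\I\alpha)_A$ and of the forms
\[
D^k\alpha_B\quad(0\le k<s_B),\qquad
\sum_B\Lambda_{AB}D^{s_B+l}\alpha_B\quad(0\le l<r_A).
\]
Denote the latter by $c^1,\dots,c^m$, where $m=\sum_A(r_A+s_A)$.

Along a fixed configuration we have $Dc^a={\cal A}^a_b(x)c^b$ modulo
the forms $D^j(\I\alpha)_A$. Every solution of $\I\alpha=0$ thus gives
a solution of the ordinary system $dc/dx={\cal A}c$. Conversely, take a
solution of that system and give the forms $D^j(\I\alpha)_A$ the value
zero. This assigns to each linear form a function of $x$, compatibly
with $D$, and so defines a solution $\alpha$. Hence $\dim\g=m$.
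Moreover, at either end $x_0$, the space $\g$ is identified with the
space of Taylor series annihilated by all the forms $D^j(\I\alpha)_A$.

A boundary form of positive degree is a sum of contributions from the
two ends, and $d$ preserves this splitting. The forms at $x_0$ make up
the exterior algebra generated by the above basis over the differential
functions at $x_0$. The operator $d$ is a derivation of this algebra,
and by (\ref{d})
\[
d\phi_A^{(j)}=D^j(\I\alpha)_A .
\]
Let ${\cal C}_q$ be the subalgebra generated by the smooth functions of
$\phi,\dots,\phi^{(q)}$, by $d\phi,\dots,d\phi^{(q)}$, and by the
$c^a$. The $m$ expressions $dc^a$ involve only finitely many variables.
So ${\cal C}_q$ is preserved by $d$ for all large $q$, and the whole
complex is the union of these subcomplexes.

We use two published facts about Lie algebroids of finite rank.
\begin{itemize}
\item A derivation of degree one and square zero on the sections of
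$\bigwedge E^*$, for a vector bundle $E$, is the same thing as a Lie
algebroid structure on $E$ \cite{Vaintrob}.
\item A transitive Lie algebroid over a contractible manifold
${\cal M}$ is isomorphic to the product of $T{\cal M}$ with its
isotropy Lie algebra (\cite{Mackenzie}, Section 8.2).
\end{itemize}
By the first fact, ${\cal C}_q$ is the complex of a Lie algebroid over
the contractible manifold ${\cal M}=U\times\R^{Nq}$. The algebroid is
transitive, because the $d\phi_A^{(j)}$ are independent generators. The
complex of its isotropy algebra at the chosen configuration is obtained
by evaluating the coefficients there and setting all
$d\phi_A^{(j)}=0$. This operation is the restriction of forms to $\g$.
By (\ref{d}) the isotropy bracket is $-C$, which is isomorphic to $C$.

By the second fact, ${\cal C}_q$ is the tensor product of the de Rham
complex of ${\cal M}$ with the Chevalley--Eilenberg complex of $\g$. By
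the Poincar\'e lemma, restriction to $\g$ induces an isomorphism in
cohomology. This holds for all large $q$, compatibly with the
inclusions, and therefore holds for the union. Thus
\[
H^k_\Sigma\cong H^k(\g,\R)\oplus H^k(\g,\R),\qquad k\ge1,
\]
with one summand for each end. By (\ref{omega}), the contribution of
$x_\pm$ to $\omega$ restricts to
$\pm\frac12\Gamma(C(\alpha,\beta),\gamma)$. Theorem \ref{interval} now
follows from Theorem \ref{exist} and the last paragraph of Section 3.

\end{document}
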